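\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The rank of random sparse matrices: a short proof]{A short proof of the Costello--Vu theorem on the rank of random sparse matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costello and Vu showed that the linear dependencies of a sparse random symmetric matrix with arbitrary nonzero weights are, with high probability, caused by small sets of rows having too few nonzero columns. We give a short proof, built on one count of spanning trees and one resampling step. It also improves the error probability, and yields their rank formula whenever the average degree tends to infinity.
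\end{abstract}
\maketitle

\section{Introduction and Main Results}

Fix a complex symmetric $n\times n$ matrix $W=(w_{ij})$ with no zero entry off the diagonal. Its diagonal is arbitrary. Let $\xi_{ij}$, $i\le j$, be independent Bernoulli variables of mean $p$, and put $\xi_{ji}=\xi_{ij}$. We study the random symmetric matrix $Q=Q(W,p)$ with entries $q_{ij}=w_{ij}\xi_{ij}$, and we write $d:=np$ throughout.

Costello, Tao and Vu \cite{CTV} proved that dense random symmetric matrices are nonsingular with high probability. Costello and Vu \cite{CV1} extended this, for adjacency matrices, down to the threshold $p=\ln n/n$, below which zero rows appear. In \cite{CV2} they went on to describe the dependencies of $Q(W,p)$ for every $W$ and $p=\Omega(\ln n/n)$. Our purpose is to give a short proof of that description, which uses the following notions.

\begin{definition}
Let $G$ be the graph on $[n]=\{1,\dots,n\}$, loops allowed, whose edges are the pairs $ij$ with $q_{ij}\neq0$. For $S\subset[n]$, let $N(S)$ consist of all vertices, inside or outside $S$, with a neighbor in $S$. We call $S$, and the set of rows it indexes, \textbf{non-expanding} if $|N(S)|<|S|$.
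\end{definition}

The rows indexed by $S$ vanish outside the columns $N(S)$. Hence non-expanding sets are dependent, and $\rank(Q)\le n-|S|+|N(S)|$ for every $S$. The two main theorems of \cite{CV2} are converses to these facts. We prove them in the following form.

\begin{theorem}\label{thm:rank}
Let $0<p\le1/2$. With probability $1-O(d^{-1/4})$,
\begin{equation}\label{eq:rank}
\rank(Q)=\min_{S\subset[n]}\bigl(n-|S|+|N(S)|\bigr).
\end{equation}
The implicit constant is absolute.
\end{theorem}

\begin{theorem}\label{thm:main}
Fix a positive integer $s$ and a real number $c>1/s$, and let $c\ln n/n<p\le1/2$. With probability $1-O((\ln n)^{-1/4})$, every dependent set of rows of $Q$ has a non-expanding subset with at most $s-1$ elements. The implicit constant depends only on $c$ and $s$.
\end{theorem}

Theorem \ref{thm:rank} is \cite[Theorem 1.2]{CV2}, where $d=\Omega(\ln n)$ is assumed. Theorem \ref{thm:main} is \cite[Theorem 1.4]{CV2}, where the error probability is $O((\ln\ln n)^{-1/4})$. It identifies the independent sets of rows as those with no non-expanding subset of size at most $s-1$. The rank is thus the largest size of such a set, which is \cite[Theorem 2.1]{CV2}. Since the bounds are uniform in $W$, they also apply to random weights independent of the $\xi_{ij}$.

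\begin{remark}\label{rem:dense}
In \cite{CV2}, formula \eqref{eq:rank} is derived for $p<1/2$ but stated with no upper bound on $p$. Some bound is needed, as $p=1$ and the all-ones matrix $W$ show. Section \ref{sec:ext} covers the range $1/2<p\le1-c\ln n/n$ for any fixed $c>1$.
\end{remark}

The proof in \cite{CV2} exposes $Q$ one vertex at a time and follows the corank as a random walk. It needs separation and expansion properties of all the intermediate graphs, a block decomposition along the non-expanding sets, and a quadratic Littlewood--Offord inequality.

The closest later work is by DeMichele, Glasgow and Moreira \cite{DGM}, who classified the minimal dependencies of unweighted adjacency matrices when $d\to\infty$. (For constant $d\ne e$, see Glasgow, Kwan, Sah and Sawhney \cite{GKSS}.) Instead of following the corank, they sort minimal dependent sets by size and rule out the largest by Markov's inequality. That step comes from the proof of Ferber, Kwan and Sauermann \cite{FKS} for non-symmetric matrices, and goes back to Rudelson and Vershynin \cite{RV}. We take this plan from \cite{DGM}. There it is carried out by four different arguments for four ranges of sizes. The last of them constructs a pseudoinverse, shows that it has many nonzero entries, and applies the quadratic inequality.

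Here a single count replaces the first three arguments, and a one-line identity reduces the fourth to the same count. No preliminary properties of random graphs, inverse matrices or quadratic inequality are needed. The only results we quote are Erd\H{o}s's Littlewood--Offord lemma, Cayley's formula and Hall's theorem. The next section describes the two steps and their sources.

\section{The Idea of the Proof and Three Lemmas}\label{sec:idea}

We assume $p\le1/2$. We may also assume that $d$, and hence $n$, exceeds any given constant, since otherwise the theorems hold by the choice of the implicit constants. As $Q$ is symmetric, we may work with columns in place of rows. Write $Q[R,S]$ for the submatrix with rows $R$ and columns $S$, and $G[U]$ for the subgraph induced on $U$.

\begin{definition}
For $Y\subset[n]$, a \textbf{$Y$-circuit} is a minimal set $S\subset[n]$ such that the columns of $Q[Y,S]$ are dependent. A \textbf{circuit} is an $[n]$-circuit.
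\end{definition}

We use two facts from linear algebra. First, if $S$ is a $Y$-circuit, then the kernel of $Q[Y,S]$ is spanned by one vector, which has no zero coordinate. Second, the support of any vector in the kernel of $Q[Y,[n]]$ is a union of $Y$-circuits. Indeed, each column in the support is spanned by the others, and together with a minimal set of them that spans it, it forms a $Y$-circuit.

Our only anti-concentration estimate is a standard linear one (compare \cite[Lemma 8.2]{CV1} and \cite[Section 3]{FKS}).

\begin{lemma}\label{lem:LO}
Let $a_1,\dots,a_t$ be nonzero complex numbers and let $\xi_1,\dots,\xi_t$ be independent Bernoulli variables of mean $p$. For every $b\in\C$,
\[
\Prob\Bigl(\sum_{j=1}^t a_j\xi_j=b\Bigr)\le\min\Bigl\{\frac{1+e^{-2pt}}2,\ \frac1{\sqrt{2pt}}\Bigr\}.
\]
\end{lemma}

The linear relation on a circuit of size $t$ is determined by $t-1$ rows, and all other rows must then satisfy it. This observation is due to Koml\'os (see \cite{KKS}). What makes it sharp for sparse matrices is that the circuit and those rows form a connected subgraph of $G$. We expect at most $nd^{O(t)}$ such subgraphs, and only $d^{O(t)}$ that are not trees. For small $t$, the other rows satisfy the relation with probability at most about $e^{-dt}$. This leads to the next lemma.

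\begin{lemma}\label{lem:small}
For every $0<\delta<1$ there is an $\ep>0$ such that the following hold whenever $d$ is large enough in terms of $\delta$ and $1\le t\le\ep n$.
\begin{enumerate}
\item[(a)] For each fixed $Y$ with $|Y|\ge(1-\ep)n$, the expected number of $Y$-circuits of size $t$ is at most $ne^{-(1-\delta)dt}+e^{-\ep n}$.
\item[(b)] The expected number of circuits $S$ of size $t$ with $|N(S)|\ge t$ is at most $e^{-(1-\delta)dt}+e^{-\ep n}$.
\end{enumerate}
\end{lemma}

Larger circuits are excluded because too few indices lie in any circuit at all.

\begin{lemma}\label{lem:large}
Each fixed $i\in[n]$ lies in a circuit with probability $O(d^{-1/4})$, where the implicit constant is absolute.
\end{lemma}

To prove this we resample a small part of column $i$ and compare the two outcomes. Such decoupling was brought to symmetric matrices in \cite{CTV}. Vershynin \cite{Ver} used it to reduce to a linear problem about $A^{-1}h$, where $A$ is a principal submatrix and $h$ is the change in the column; see also \cite{BR,FJ}. As in Ferber and Jain \cite{FJ}, we use that this vector is annihilated by most rows of $A$. Below the threshold $\ln n/n$, however, $A$ is usually singular. The point here is that this does not matter: on the relevant event the equation $Au=h$ is solvable, and any solution will do.

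We first deduce the theorems, and then prove the lemmas in order.

\section{Proofs of Theorems \ref{thm:rank} and \ref{thm:main}}\label{sec:main}

For Theorem \ref{thm:rank} take $\delta=1/2$. For Theorem \ref{thm:main} take $0<\delta<1$ with $(1-\delta)cs>1$. Let $\ep$ be given by Lemma \ref{lem:small}.

By Lemma \ref{lem:large}, the union of all circuits has expected size $O(nd^{-1/4})$. By Markov's inequality, a circuit of size greater than $\ep n$ exists with probability $O(d^{-1/4})$. Summing Lemma \ref{lem:small}(b) over $t$, a circuit of size at most $\ep n$ with $|N(S)|\ge|S|$ exists with probability $O(e^{-(1-\delta)d}+ne^{-\ep n})=O(1/d)$. Thus, with probability $1-O(d^{-1/4})$,
\begin{equation}\label{eq:good}
\text{every circuit is non-expanding and has size at most }\ep n.
\end{equation}

\textbf{Proof of Theorem \ref{thm:main}.} By Lemma \ref{lem:small}(a) with $Y=[n]$, a circuit of size $t\in[s,\ep n]$ exists with probability
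\[
O\bigl(n^{1-(1-\delta)cs}+ne^{-\ep n}\bigr)=n^{-\Omega(1)}.
\]
Together with \eqref{eq:good}, this shows that with probability $1-O((\ln n)^{-1/4})$ every circuit is non-expanding and has size at most $s-1$. Every dependent set contains a circuit. \qed

\medskip

\textbf{Proof of Theorem \ref{thm:rank}.} Let $r$ be the right side of \eqref{eq:rank}. We have seen that $\rank(Q)\le r$. By the defect form of Hall's theorem \cite{Ore}, a bipartite graph with left side $L$ has a matching of size $\min_{S\subset L}(|L|-|S|+|N(S)|)$. Applied to the bipartite graph of nonzero entries of $Q$, this gives a set $I$ of $r$ vertices that can be assigned distinct neighbors. No subset of $I$ is non-expanding. If \eqref{eq:good} holds, then $I$ contains no circuit, and so $\rank(Q)\ge r$. \qed

\section{Proof of Lemma \ref{lem:LO}}\label{sec:LO}

Erd\H{o}s \cite{Erd} proved that at most $\binom{k}{\lfloor k/2\rfloor}$ of the $2^k$ subset sums of $k$ nonzero real numbers take any given value. The same holds for complex numbers: rotate them so that their real parts are nonzero, and take real parts.

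Write $\xi_j=\eta_j\beta_j$, with independent Bernoulli variables $\eta_j$ of mean $2p$ and $\beta_j$ of mean $1/2$. Condition on the $\eta_j$ and put $k=\sum\eta_j$. The conditional probability of the event is at most $2^{-k}\binom{k}{\lfloor k/2\rfloor}$. This is at most $1/2$ for $k\ge1$, and at most $(k+1)^{-1/2}$ for all $k$. The first bound follows from $\Prob(k=0)\le e^{-2pt}$. The second follows from Jensen's inequality and
\[
\E\,\frac1{k+1}=\int_0^1(1-2p+2pz)^t\,dz\le\frac1{2pt}.
\]

\section{Proof of Lemma \ref{lem:small}}\label{sec:small}

Choose $0<\ep\le\delta/12$ with $2\ep\ln(e/\ep)+\ep\le\delta/4$. In part (b), put $Y=[n]$. We consider pairs $(S,U)$ with $S\subset U\subset[n]$, $|S|=t$ and $|U|\le2t$. Call such a pair a \textbf{witness} if
\begin{enumerate}
\item[(i)] $G[U]$ is connected;
\item[(ii)] the kernel of $Q[U\cap Y,S]$ is spanned by a vector $v$ with no zero coordinate;
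\item[(iii)] $Q[Y\setminus U,S]\,v=0$.
\end{enumerate}

\textbf{Claim.} Every $Y$-circuit $S$ of size $t$ has a witness $(S,U)$. If $Y=[n]$ and $|N(S)|\ge t$, it has one in which $G[U]$ is not a tree. (A graph with a loop is not a tree.)

\begin{proof}
Let $v$ span the kernel of $Q[Y,S]$, and let $R\subset Y$ index a basis of the rows of this matrix. Then $|R|=t-1$ and $R\subset N(S)$. Put $U=R\cup S$. Conditions (ii) and (iii) are immediate.

Let $K$ be a component of $G[U]$ that meets $S$. Each row of $Q[R,S]$ has its nonzero entries either all inside $K$ or all outside $K$. So if we set the coordinates of $v$ outside $K$ to zero, we get a nonzero vector in the kernel of $Q[R,S]$. It must be a multiple of $v$, whence $S\subset K$. Since $R\subset N(S)$, this proves (i).

Now let $Y=[n]$ and $|N(S)|\ge t$. Add one more element of $N(S)$ to $R$, so that $|R|=t$. The set $U=R\cup S$ still gives a witness. Every row of $Q[R,S]$ is nonzero and annihilates $v$, so it has at least two nonzero entries. This makes at least $2t$ nonzero entries in all. An edge of $G[U]$ accounts for at most one of them, unless both its ends lie in $R\cap S$, when it accounts for at most two. If $G[U]$ were a tree, at most $|R\cap S|$ edges would be of the latter kind. The total would then be at most $|R\cup S|-1+|R\cap S|=2t-1$, a contradiction.
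\end{proof}

It remains to count witnesses. Fix $(S,U)$ and expose $Q[U,U]$. This determines $G[U]$, whether (ii) holds, and if so $v$ up to scaling. The entries of $Q[Y\setminus U,S]$ lie off the diagonal, and are independent of one another and of $Q[U,U]$. By Lemma \ref{lem:LO}, condition (iii) has conditional probability at most
\[
\rho^{(1-3\ep)n},\qquad\text{where }\ \rho:=\frac{1+e^{-2pt}}2=e^{-pt}\cosh(pt)\le e^{-pt+(pt)^2/2}.
\]

\textbf{Case 1: $pt\le\delta$.} Here
\[
\rho^{(1-3\ep)n}\le e^{-(1-\delta/2)(1-3\ep)dt}\le e^{-(1-3\delta/4)dt}.
\]
By Cayley's formula there are $m^{m-2}$ trees on a set $U$ of size $m$. Hence $G[U]$ is connected with probability at most $m^{m-2}p^{m-1}\le n(mp)^m$. If it is connected and not a tree, then it contains a spanning tree and one further edge or loop, which has probability at most $(mp)^m$. For large $d$, the sum of $(mp)^m$ over all pairs $(S,U)$ is at most
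\[
\sum_{m=1}^{2t}2^m\binom nm(mp)^m\le\sum_{m=1}^{2t}(2ed)^m\le(6d)^{2t}\le e^{\delta dt/4}.
\]
So the expected number of witnesses is at most $ne^{-(1-\delta)dt}$, and the expected number in which $G[U]$ is not a tree is at most $e^{-(1-\delta)dt}$.

\medskip

\textbf{Case 2: $pt>\delta$.} Here $\rho\le(1+e^{-2\delta})/2\le e^{-\delta/2}$, so $\rho^{(1-3\ep)n}\le e^{-\delta n/4}$. The number of pairs $(S,U)$ is at most
\[
\sum_{m\le2\ep n}2^m\binom nm\le\ep^{-2\ep n}(1+2\ep)^n\le(e/\ep)^{2\ep n}.
\]
By the choice of $\ep$, the expected number of witnesses is at most $e^{-\ep n}$.

\medskip

In both cases the Claim gives (a) and (b).

\section{Proof of Lemma \ref{lem:large}}\label{sec:large}

After relabeling we may assume $i=n$. Write
\[
Q=\begin{pmatrix}A&x\\x^T&q\end{pmatrix}.
\]
If $n$ lies in a circuit, then $Q$ has a kernel vector of the form $(v,-1)$. So it suffices to bound the probability of the event
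\[
B:\qquad Av=x\quad\text{and}\quad v^TAv=q\quad\text{for some }v\in\C^{n-1}.
\]

Let $\ep$ be given by Lemma \ref{lem:small} with $\delta=1/2$. Fix a partition $[n-1]=Y\cup Z$ with $|Z|=\lfloor\ep n/2\rfloor$, so that $|Y|\ge(1-\ep)n$. Form $x'$ from $x$ by independently resampling the coordinates in $Z$, and let $B'$ be the event $B$ with $x'$ in place of $x$. Given $A$, $q$ and the restriction $x_Y$, the events $B$ and $B'$ are independent and equally likely. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\Prob(B)^2\le\Prob(B\cap B').
\end{equation}

Put $h=x-x'$, which vanishes on $Y$. Whenever $Au=h$ is solvable, let $u$ be the solution of least Euclidean norm. All that matters about this choice is that the existence and the value of $u$ depend only on $A$, $x_Z$ and $x'_Z$, and not on $x_Y$.

Suppose that $B$ and $B'$ hold, with vectors $v$ and $v'$. Then $h=A(v-v')$, so $u$ exists. By the symmetry of $A$,
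\begin{equation}\label{eq:key}
u^T(x+x')=u^TA(v+v')=(v-v')^TA(v+v')=q-q=0.
\end{equation}
We split $B\cap B'$ according to the size of the support of $u$.

\medskip

\textbf{Case 1: $u$ has more than $\ep n$ nonzero coordinates.} At least $\ep n/2$ of them lie in $Y$. Condition on $A$, $x_Z$ and $x'_Z$. Then \eqref{eq:key} prescribes the value of $\sum_{j\in Y}2u_jw_{jn}\xi_{jn}$, in which the coefficients are fixed. By Lemma \ref{lem:LO}, this case contributes at most $(\ep d)^{-1/2}$.

\medskip

\textbf{Case 2: $u$ has at most $\ep n$ nonzero coordinates.} Let $T$ be the union of all $Y$-circuits that lie in $[n-1]$ and have size at most $\ep n$. This set is determined by $A$. Since $Au$ vanishes on $Y$, the support of $u$ is a union of $Y$-circuits, and so lies in $T$. Therefore $x-x'$ is in the span of the columns of $A$ indexed by $T$.

By Lemma \ref{lem:small}(a) and $d\le n$,
\[
\E|T|\le\sum_{1\le t\le\ep n}t\bigl(ne^{-dt/2}+e^{-\ep n}\bigr)=O(n/d).
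\]
So $|T|>|Z|/2$ with probability $O(1/d)$. Now condition on $x'$ and on any $A$ with $|T|\le|Z|/2$. Then $x_Z$ has to lie in a fixed affine subspace of $\C^Z$ of dimension at most $|Z|/2$. Following Odlyzko \cite{Odl}, note that on such a subspace some set of at most $|Z|/2$ coordinates determines the others. Each of the others takes its required value with probability at most $1-p$, independently. Hence this case contributes at most
\[
O(1/d)+(1-p)^{|Z|/2}=O(1/d).
\]

\medskip

Altogether $\Prob(B\cap B')=O(d^{-1/2})$, and the lemma follows from \eqref{eq:CS}. This completes the proofs of Theorems \ref{thm:rank} and \ref{thm:main}.

\section{Extensions and Open Problems}\label{sec:ext}

The resampling argument does not require the most likely value of an entry to be zero. With a small change to the count, we obtain the first conjecture in the closing section of \cite{CV2}.

\begin{theorem}\label{thm:atoms}
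Fix $c>1$. Let $Q$ be a random complex symmetric $n\times n$ matrix whose entries on and above the diagonal are independent. Suppose that no off-diagonal entry takes any one value with probability greater than $1-c\ln n/n$. Then $Q$ is singular with probability $O((\ln n)^{-1/4})$.
\end{theorem}

This applies to $Q(W,p)$ for $1/2<p\le1-c\ln n/n$. A nonsingular matrix satisfies \eqref{eq:rank}, so the claim in Remark \ref{rem:dense} follows. For real entries whose atoms are bounded by a constant less than $1$, Liang, Yu and Yu \cite{LYY} prove an exponential bound.

\begin{proof}
Put $p=c\ln n/n$ and $d=np$. We first extend Lemma \ref{lem:LO} to independent variables with atoms at most $1-p$, using a Bernoulli decomposition as in \cite{AGKW}. After identifying $\C$ with $\R$ by a Borel bijection, write such a variable as $f(\theta)$, with $f$ non-decreasing and $\theta$ uniform on $(0,1)$. The level sets of $f$ are intervals of length at most $1-p$, so $f(y)\ne f(y+1-p)$ for almost every $y\in(0,p)$. With probability $2p$, the point $\theta$ lies in one of the pairs $\{y,y+1-p\}$. Given that pair, the variable is a fair choice between two distinct values. The proof in Section \ref{sec:LO} now applies, with each coefficient multiplied by the difference of these two values.

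Choose $0<\delta<1$ with $(1-\delta)c>1$, and let $\ep$ and $\rho$ be as in Section \ref{sec:small}. Fix $Y$ with $|Y|\ge(1-\ep)n$ and $S$ with $|S|=t\le\ep n$. Expose the rows of $Q[Y\setminus S,S]$ one at a time, as in \cite{DGM}. As long as the kernel of the exposed rows contains a vector with no zero coordinate, the next row raises the rank with probability at least $1-\rho$. If $S$ is a $Y$-circuit, such a vector exists throughout, and the rank rises fewer than $t$ times. By comparison with a binomial variable, the expected number of $Y$-circuits of size $t$ is at most
\[
\rho^{(1-3\ep)n}\binom nt\sum_{k<t}\binom{n-t}k(1-\rho)^k.
\]
Since $1-\rho\le pt$, the sum is at most $\sum_{k<t}(dt)^k/k!\le(ed)^t$. For $pt\le\delta$, the estimates in Case 1 of Section \ref{sec:small} therefore bound the whole expression by $(ne^{-(1-\delta)d})^t$. For $pt>\delta$, we use $1-\rho\le1$ instead, and the count of pairs in Case 2 bounds it by $e^{-\ep n}$. Summing over $t$, a $Y$-circuit of size at most $\ep n$ exists with probability $n^{-\Omega(1)}$.

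Taking $Y=[n]$ excludes circuits of size at most $\ep n$. Section \ref{sec:large} goes through with the present $\ep$, the set $T$ now being empty with probability $1-n^{-\Omega(1)}$. So each index lies in a circuit with probability $O(d^{-1/4})$, and Markov's inequality excludes larger circuits as in Section \ref{sec:main}.
\end{proof}

The error term in Theorem \ref{thm:rank} cannot tend to zero for constant $d$, because short cycles then create further dependencies \cite{GKSS}. On the other hand, our bounds for circuits of size at most $\ep n$ are exponentially small in $d$, and the polynomial loss comes only from larger circuits.

\begin{question}
For $p\le1/2$, does \eqref{eq:rank} hold with probability $1-O(e^{-\gamma d})$ for some absolute constant $\gamma>0$, uniformly in $W$?
\end{question}

\end{document}
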